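\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\z}{\mathbf{Z}}
\newcommand{\es}{\mathbf{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\enne}{\mathcal{N}}
\newcommand{\cor}{\mathcal{C}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{g}_{\C}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\mathtt{e}}
\newcommand{\im}{\mathtt{i}}
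\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title[Ergodicity and symmetry breaking]{Ergodicity and symmetry breaking
for the finite dimensional approximations of the Navier-Stokes equations
forced by a degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider Galerkin approximations, with a large cut-off, of the
Navier-Stokes equations in dimension $d=2$ or $3$. The noise acts on
finitely many modes, whose indices span $\R^d$ and, if $d=2$, do not all
have the same length. We prove that the invariant measure is unique at
every viscosity if and only if the forced indices generate $\z^d$. For
every proper sublattice the system has a phase transition: there is one
invariant measure at large viscosity, while at small viscosity there is
a second one, carried by flows that do not share the periods of the force.
\end{abstract}
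\maketitle

\section{Introduction}

The statistical description of a turbulent fluid presupposes that the
force determines the steady state. For Galerkin approximations driven
by a noise on a few modes, this was proved by E and Mattingly \cite{EMa}
in dimension two and by Romito \cite{Rom} in dimension three. The
hypothesis in \cite{Rom} is that the forced indices form a
\textsl{determining set}, and it is claimed there, without proof, that
every system of generators of $\z^3$ is such a set.

The present paper is mainly concerned with the converse. If the forced
indices generate a proper sublattice, the force has smaller periods than
the box. The flows with these periods form an invariant subspace, which
carries an invariant measure. The question is whether there is another one.
For the two dimensional equations, Hairer and Mattingly \cite[Remark
2.4]{HaMa} conjectured that there is, if the viscosity is small. We prove
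the lattice case of this conjecture for all sufficiently large Galerkin
approximations, together with its three dimensional analogue. Hence the
algebraic condition proposed in \cite{Rom} is necessary as well as sufficient.

\smallskip

Transitions of this kind have been established for the Lorenz system by
Coti Zelati and Hairer \cite{CZHa}, for the Lorenz 96 model by Bedrossian,
Blumenthal and Punshon-Smith \cite{BBP2}, and for two dimensional Galerkin
approximations forced on the shell $|k|=5$ by Hairer and Stacy \cite{HaSt}.
In all these results the motion on the invariant subspace is an
Ornstein-Uhlenbeck process. The lattice case is left open in \cite{HaSt},
because there the symmetric motion is itself a non-linear Navier-Stokes
flow at high Reynolds number, whose dynamics is unknown.

The proof has two steps. First we show that the symmetric state is
linearly unstable. We start from the Fisher information identity of
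\cite{BBP1}: if the Lyapunov exponent is too small, the linearised Euler
dynamics has a regular invariant measure. To exclude such a measure we
find, for each sublattice, a shear flow that is spectrally stable among
symmetric flows and unstable to a non-symmetric perturbation. Solutions
leave this flow at a subexponential rate, while the perturbation grows
exponentially. This is incompatible with the lower bound of Bedrossian
and Liss \cite{BeLi} on the stationary density.

The second step is the non-linear instability. The linearised equation
splits into several sectors and we only know that one of them is unstable,
so the others could enslave it through the quadratic term. We rule this
out by adjoining to the unstable variables the generators of a suitable
ideal of polynomials. The enlarged vector solves a linear equation, to
which we apply arguments in the spirit of Furstenberg and Kifer \cite{FuKi}
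and of the persistence theory of Bena\"\i m \cite{Ben}. Both steps need
the Lie algebra of the linearised dynamics. A related algebra was
determined with computer assistance in \cite{BePS}; ours is computed by
hand, using the corners of the cube of indices.

Our viscosity thresholds depend on the cut-off, and we prove nothing
about the infinite dimensional equations. We do not count the invariant
measures, and we do not treat forced indices lying in a hyperplane.

\smallskip

Section \ref{smain} contains the statements and the proof of the main
theorem, up to results established later. Sections \ref{fourier} to
\ref{algebra} contain the algebraic part, Section \ref{shear} the shear
flow, and the last two sections the linear and the non-linear instability.

\section{The main theorem}\label{smain}

Let $d\in\{2,3\}$ and $\K=\{k\in\z^d\setminus\{0\}:|k|_\infty\le N\}$.
Let $H$ be the space of real divergence-free trigonometric polynomials on
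$[0,2\pi]^d$ with indices in $\K$, with the $L^2$ norm $|\cdot|$. For
$S\subset\z^d$, let $H_S$ be the subspace of fields with indices in
$S\cup(-S)$. We study
\begin{equation}\label{finiteq}
du=\bigl(B(u)-\nu Au\bigr)\,dt+\sum_j q_j\,d\beta^j_t ,
\end{equation}
where $A=-\Delta$, $-B(u)$ is the orthogonal projection of
$(u\cdot\nabla)u$ on $H$, and the $\beta^j$ are finitely many independent
Brownian motions. As in \cite{Rom}, a mode that is forced is forced in
all its components. More precisely, throughout the paper we assume that
\begin{itemize}
\item the vectors $q_j$ span $H_\enne$, where $\enne\subset\z^d\setminus\{0\}$ is finite;
\item $\enne$ spans $\R^d$ and, if $d=2$, contains two indices of different lengths.
\end{itemize}
Let $\Lambda$ be the subgroup of $\z^d$ generated by $\enne$. The subspace
$H_\Lambda$ is invariant for \eqref{finiteq}.

\begin{theorem}\label{main}
There is $N_0$, depending only on $\enne$, such that the following holds for every $N\ge N_0$.
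\begin{enumerate}
\item[\textit{(i)}] If $\Lambda=\z^d$, then \eqref{finiteq} has a unique
invariant measure for every $\nu>0$.
\item[\textit{(ii)}] If $\Lambda\ne\z^d$, there are $0<\nu_0\le\nu_1$ such
that the invariant measure is unique, and carried by $H_\Lambda$, for
$\nu>\nu_1$. For $\nu<\nu_0$ there is, besides the invariant measure on
$H_\Lambda$, an invariant measure that gives zero mass to $H_\Lambda$.
\end{enumerate}
\end{theorem}

For example, forcing $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ gives uniqueness,
but if the first index is replaced by $(2,0,0)$, uniqueness fails at
small viscosity.

Part \textit{(ii)} rests on the next two theorems. Write $L(v)=DB(v)$.
If $v\in H_\Lambda$, then $L(v)$ preserves $H_\sigma$ for each coset
$\sigma$ of $\Lambda$.

\begin{theorem}\label{linear}
Let $\Lambda\neq\z^d$ and $N\ge N_0$. There are an index $p_*\notin\Lambda$
with $|p_*|=1$ and numbers $\gamma(\nu)$, with $\gamma(\nu)/\nu\to+\infty$
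as $\nu\to0$, with the following property. Set $V=H_{p_*+\Lambda}$. If $v$
is any solution of \eqref{finiteq} started at a point of $H_\Lambda$, and
$\dot y=(L(v)-\nu A)y$ with $y_0\in V\setminus\{0\}$, then
$$
\liminf_{t\to\infty}\frac1t\,\es\log|y_t|\ge\gamma(\nu).
$$
\end{theorem}

\begin{theorem}\label{nonlinear}
In the same setting, assume that $\gamma(\nu)>0$ and that $u_0\in H$ has a
non-zero component in $V$. Then no limit point, as $t\to\infty$, of the
measures $\frac1t\int_0^t\mathrm{Law}(u_s)\,ds$ is carried by $H_\Lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\langle B(u),u\rangle=0$, It\^o's formula shows that all moments of
$u_t$ are bounded in time. So the time averages above are tight, and their
limit points are invariant. Moreover, every invariant measure satisfies
$\es|u|^2\le\sum_j|q_j|^2/(2\nu)$.

By Proposition \ref{saturation}, the equation restricted to $H_\Lambda$
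satisfies the parabolic H\"ormander condition, so it is strong Feller.
The origin is in the support of each invariant measure, because the noise
stays small on any bounded time interval with positive probability. Distinct
ergodic measures of a strong Feller process have disjoint supports, so
$H_\Lambda$ carries exactly one invariant measure. This proves \textit{(i)}.

Write $u=v+\xi$ with $v\in H_\Lambda$ and $\xi\perp H_\Lambda$. Then
$$
\tfrac12\tfrac{d}{dt}|\xi|^2=\langle(L(v)-\nu A)\xi,\xi\rangle\le(C_N|u|-\nu)|\xi|^2 .
$$
If $\nu$ is large, the ergodic theorem gives $\xi_t\to0$ almost surely under
any ergodic measure, which is therefore carried by $H_\Lambda$.

If $\nu$ is small, Theorems \ref{linear} and \ref{nonlinear} provide an
invariant measure that charges $H\setminus H_\Lambda$. This set is invariant,
since along each path $\xi$ solves a homogeneous linear equation with
continuous coefficients. The normalised restriction of the measure to it
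is the required measure.
\end{proof}

\section{The equations in the Fourier coordinates}\label{fourier}

\subsection{Rescaling}
Multiply the velocity by $\nu^{1/2}$, take $\nu^{-1/2}t$ as the new time,
and set $\ep=\nu^{3/2}$. The equation becomes
\begin{equation}\label{scaled}
du=\bigl(B(u)-\ep Au\bigr)\,dt+\sqrt\ep\,\sum_jq_j\,d\beta^j_t .
\end{equation}
We use this form from now on. A growth rate $\gamma_\ep$ for \eqref{scaled}
corresponds to the rate $\nu\gamma_\ep/\ep$ for \eqref{finiteq}.

\subsection{The interaction of two modes}
Let $b(\cdot,\cdot)$ be the symmetric bilinear form with $B(u)=b(u,u)$,
so that $L(v)=2b(v,\cdot)$. The dot product is extended bilinearly to $\C^d$.
Set $E_k=\{a\in\C^d:a\cdot k=0\}$ and identify $a\in E_k$ with
$a\e^{\im k\cdot x}$. The complexification of $H$ is $\bigoplus_{k\in\K}E_k$,
and we write $E_S=\bigoplus_{k\in S\cap\K}E_k$.

For $a\in E_k$, the operator $T(k,a)=\im L(a\e^{\im k\cdot x})$ vanishes on
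$E_p$ if $p+k\notin\K$. Otherwise it maps $E_p$ into $E_{p+k}$ by
\begin{equation}\label{triad}
M(k,a,p)c=P_{p+k}\bigl[(a\cdot p)c+(c\cdot k)a\bigr],
\end{equation}
where $P_qz=z-(z\cdot q)q/|q|^2$. The vector in square brackets has dot
product $2(a\cdot p)(c\cdot k)$ with $p+k$. Since $T(k,a)$ shifts every
index, $L(v)$ has trace zero on each $H_\sigma$ when $v\in H_\Lambda$. In
particular, the flow of $B$ preserves the volume of $H_\Lambda$.

If $d=2$, the spaces $E_p$ are lines. In the vorticity basis, and with
$a$ suitably normalised, $M(k,a,p)$ is the multiplication by
\begin{equation}\label{twod}
c(k,p)=(k\times p)(g_k-g_p),\qquad g_k=|k|^{-2},
\end{equation}
and we write $T_k$ for the corresponding operator.

\begin{lemma}\label{invertible}
If $a\cdot p\ne0$ and $|k|\ne|p|$, then $M(k,a,p)$ is invertible. Such an
$a\in E_k$ exists whenever $k$ and $p$ are not collinear.
\end{lemma}

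\begin{proof}
Suppose that $(a\cdot p)c+(c\cdot k)a=\lambda(p+k)$. The left-hand side has
the same dot product $(a\cdot p)(c\cdot k)$ with $p$ and with $k$. Hence
$\lambda(|p|^2-|k|^2)=0$. It follows that $\lambda=0$, then that
$c\cdot k=0$, and finally that $c=0$. The last statement is clear.
\end{proof}

\section{Determining sets of indices}\label{determining}

Let $\iota$ be the index of $\Lambda$ in $\z^d$, so that
$\iota\z^d\subset\Lambda$. From now on, ``$N$ large'' means larger than a
constant depending only on $\enne$.

\begin{lemma}\label{shrink}
There is $R_0$, independent of $N\ge\iota$, such that for every $x\in\K$ with
$|x|>R_0$ there is $j\in\iota\z^d$, not collinear with $x$, with
$|j|\le\iota\sqrt d$, $x-j\in\K$ and $|j|<|x-j|<|x|$.
\end{lemma}

\begin{proof}
Take $j=\iota(\sgn x_1,\dots,\sgn x_d)$, where $\sgn0=1$. If this vector is
collinear with $x$, take $j=\iota(\sgn x_1,0,\dots,0)$ instead.
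\end{proof}

For $\Lambda=\z^3$, the next proposition is the claim of \cite{Rom} for
large cut-offs. For the untruncated equations, such results are due to
Hairer and Mattingly \cite{HaMa} and to Nersesyan \cite{Ner}.

\begin{proposition}\label{saturation}
For $N$ large, the smallest subspace of $H$ that contains $H_\enne$ and is
closed under $b$ is $H_\Lambda$.
\end{proposition}

\begin{proof}
Say that $k$ is \textsl{reached} if $E_k$ lies in the complexification of
this subspace. The set of reached indices is symmetric. By Lemma
\ref{invertible}, the sum of two non-collinear reached indices of different
lengths is reached, provided it is in $\K$. We first ignore the cut-off.

There are two reached indices of different lengths. This needs a proof only
if $d=3$ and $\enne$ contains independent indices $k_1,k_2,k_3$ of equal
length. One of the vectors $k=k_1\pm k_2$ satisfies $|k|\ne|k_3|$. By
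\eqref{triad}, the subspace contains $n\e^{\im k\cdot x}$ with
$n=k_1\times k_2$. Since $n\cdot k_3\ne0$, Lemma \ref{invertible} shows that
$k+k_3$ and $k-k_3$ are reached, and one of them is longer than $k_3$.

As $\enne$ spans $\R^d$, there are then non-collinear reached indices $p,k$
with $|p|>|k|$ and $p\cdot k\ge0$. So $p+nk$ is reached for all $n\ge0$. Let
$\varrho$ be the largest length in $\enne$. If $x$ is reached,
$|x|>3\varrho$ and $j\in\pm\enne$, then $x+j$ is reached. This is immediate
if $x\notin\R j$. Otherwise pass through $x+j'$ and $x+j'+j$, with
$j'\in\enne\setminus\R j$. Any two points of $\Lambda$ far from the origin
are joined by a path with steps in $\pm\enne$ that avoids the ball of radius
$3\varrho$. So all far points of $\Lambda$ are reached. Finally, any non-zero
$k\in\Lambda$ is a sum $(k-x)+x$ of two far, non-collinear points of
different lengths.

The indices of $\Lambda$ of length at most $R_0+\iota\sqrt d$ have been
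obtained in finitely many steps, which take place in $\K$ if $N$ is large.
The other indices of $\Lambda\cap\K$ follow from Lemma \ref{shrink}, by
induction on the length.
\end{proof}

We shall couple the symmetric flow to a variable in a manifold $F$. Let
$Y(v)=Y_0+Y_1(v)$ be smooth vector fields on $F$, with $Y_1$ linear in
$v\in H_\Lambda$. For $\ep\ge0$, let $X=(B(v)-\ep Av,\,Y(v))$.

\begin{lemma}\label{lift}
At each point of $H_\Lambda\times F$, the Lie algebra generated by $X$ and
the constant fields $(q_j,0)$ spans a space that contains
$H_\Lambda\times\{0\}$ and the values of the Lie algebra generated by $Y_0$
and the $Y_1(\varphi)$, $\varphi\in H_\Lambda$.
\end{lemma}

\begin{proof}
For constant fields $\varphi,\psi\in H_\Lambda$ we have
$[[X,\varphi],\psi]=(2b(\varphi,\psi),0)$. By Proposition \ref{saturation},
the algebra contains all the constant fields in $H_\Lambda$. The module that
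it generates over the smooth functions is again a Lie algebra. Subtracting
the first components from $[X,\varphi]$ and from $X$, we see that this module
contains $(0,Y_1(\varphi))$ and $(0,Y_0)$.
\end{proof}

Let $\mu_\ep$ be the invariant measure of \eqref{scaled} on $H_\Lambda$. We
use the following result.

\begin{theorem}[Bedrossian and Liss \cite{BeLi}]\label{BL}
Consider \eqref{scaled} on a finite dimensional Euclidean space. Assume that
$A$ is symmetric positive definite, that $B$ is quadratic and
divergence-free with $\langle B(v),v\rangle=0$, and that the parabolic
H\"ormander condition holds on every ball, uniformly in $\ep$. Then on every
ball the stationary density is bounded from below by a positive constant,
uniformly for small $\ep$.
\end{theorem}

It applies to $\mu_\ep$, since the constant brackets used above do not
depend on $\ep$.

\section{The Lie algebra generated by the linearised dynamics}\label{algebra}

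Let $\g$ be the real Lie algebra generated by the restrictions to
$H_\Lambda^\perp$ of the operators $L(\varphi)$, $\varphi\in H_\Lambda$. Its
complexification $\gc$ is generated by the $T(k,a)$ with $k\in\Lambda\cap\K$.
An operator defined on some of the spaces $E_p$ is extended by zero to the
others.

\begin{proposition}\label{sl}
For $N$ large, $\gc\supset\sll(E_\sigma)$ for every coset $\sigma\ne\Lambda$.
Consequently, if $y,y'\in H_\sigma$ and $y\neq0$, some element of $\g$ maps
$y$ to $y'$ and vanishes on the orthogonal complement of $H_\sigma$.
\end{proposition}

We begin by separating the modes near two opposite corners of $\K$. For a
fixed $R$, set
$$
\cor=\{p\in\K\setminus\Lambda: p_i\le-N+R\text{ for all }i\}.
$$

\begin{lemma}\label{corner}
Let $N$ be large, depending also on $R$. Let $p\in\cor\cup(-\cor)$ and
$Y\in\End(E_p)$, with $\tr Y=0$ if $d=3$. Then there is $D\in\gc$ that
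preserves every $E_q$, equals $Y$ on $E_p$, and vanishes on $E_q$ for the
other $q\in\cor\cup(-\cor)$.
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{annih}
\sum_{p\in\cor}\bigl(\tr C_pD_p+\tr C_{-p}D_{-p}\bigr)=0
\end{equation}
for all block diagonal $D=(D_p)\in\gc$. By duality, it is enough to show
that the $C_{\pm p}$ are scalars if $d=3$, and zero if $d=2$. We test
\eqref{annih} on elements that depend rationally on indices ranging over a
product grid. The degrees are bounded in terms of $R$, and the sides of the
grid grow with $N$. So, for $N$ large, \eqref{annih} is an identity of
rational functions and holds for complex values of the indices.

Let $d=3$. Take $k\in\iota\z^3$ with $R<k_i\le N$, fix $\alpha,\alpha'\in\R^3$,
and set $a=k\times\alpha$, $a'=k\times\alpha'$ and $D=[T(-k,a'),T(k,a)]$. For
$p\in\cor$, the indices $\pm(p-k)$ are outside $\K$. Writing $m=p+k$, we get
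$$
D_p=M(-k,a',m)M(k,a,p),\qquad D_{-p}=-M(-k,a,m)M(k,a',p).
$$
The only poles lie on the irreducible quadric $\{k\in\C^3:m\cdot m=0\}$, and
different $p$ give different quadrics. Fix $p$, and choose $\alpha'=p$ and
$\alpha\notin\R p$. Then $a'\cdot p=0$, so $D_{-p}$ has no pole. On the
quadric, $(m\cdot m)D_p$ is the map
$$
c\mapsto2(a\cdot p)(m\cdot k)(c\cdot k)\,k\times p .
$$
The factors $a\cdot p$ and $m\cdot k$ do not vanish identically there, so
\eqref{annih} gives $k\cdot C_p(k\times p)=0$ on the quadric. This expression
depends only on $P_pk$, which takes every value in $E_p$. Therefore $C_p$,
composed with the rotation $x\mapsto x\times p$ of the plane $E_p$, is
antisymmetric. This means that $C_p$ is a scalar. Exchanging $\alpha$ and
$\alpha'$ gives the same for $C_{-p}$.

Let $d=2$ and $N>3R$. Take $r,s\in\iota\z^2$ with $r_1,s_2\in(R,N/3)$ and
$r_2,s_1\in(2N/3,N]$. Set $j=s-r$ and $D=[T_{-s},[T_j,T_r]]$. For $p\in\cor$,
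the indices $\pm p\pm j$ and $\pm(p-r)$, $\pm(p-s)$ are outside $\K$. Hence
$D=T_{-s}T_jT_r$ on $E_p$ and $D=T_rT_jT_{-s}$ on $E_{-p}$. By \eqref{twod},
with $\omega=(r\times p)(s\times p)\bigl((p+s)\times(p+r)\bigr)$,
\begin{align*}
D_p&=-\omega\,(g_r-g_p)(g_j-g_{p+r})(g_s-g_{p+s}),\\
D_{-p}&=\omega\,(g_s-g_p)(g_j-g_{p+s})(g_r-g_{p+r}).
\end{align*}
Multiply \eqref{annih} by $g_{p+r}^{-1}g_{p+s}^{-1}$ and put
$p+r=\alpha(1,\im)$, $p+s=\beta(1,-\im)$, with generic $\alpha,\beta\in\C$.
Only the terms of $\pm p$ survive, and $\omega\neq0$. We obtain
$C_p(g_r-g_p)=C_{-p}(g_s-g_p)$. Since $g_r$ is a non-constant function of
$\alpha$ and $g_s$ is a non-constant function of $\beta$, both constants vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sl}]
\textsl{Step 1: from one corner to the opposite one.} Let $\one=(1,\dots,1)$.
If $d=3$, call a pair $m,m'\in\sigma$ \textsl{admissible} when $\one\cdot m$,
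$\one\cdot m'$ and $\det(\one,m,m')$ are non-zero. If $d=2$, call it
admissible when $\psi(m)\ne\psi(m')$, where
$\psi(m)=(\one\times m)^2(\one\cdot m)/|m|^2$. Fix two admissible pairs
$(m_0,m_1)$ and $(m_0,m_2)$ with $m_1\ne m_2$, independently of $N$. Let
$\varrho=2\max_i|m_i|_\infty$ and $R=3\varrho+2\iota$. Choose $p\in\sigma$ with
$\varrho\le p_i+N<\varrho+\iota$ for all $i$.

Let $(m,m')$ be one of the two pairs, and set
$$
k=m-p,\qquad k'=m'-p,\qquad q=m+m'-p .
$$
Then $k,k'\in\Lambda\cap\K$, $q\in\sigma\cap\K$, and $k$, $k'$, $q$, $-p$ are all
equal to $N\one+O(1)$. The operator $J=[T(k,a),T(k',a')]$ increases each
coordinate of an index by at least $2N-R$. So its only non-zero blocks go
from $\cor$ to $-\cor$.

We claim that the block from $E_p$ to $E_q$ is non-zero for suitable $a,a'$.
If $d=3$, we have
$$
|\det(p,k,k')|=N|\det(\one,m,m')|+O(1),\qquad |k'|^2-|p|^2=2N\,\one\cdot m'+O(1),
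$$
and both are non-zero. Take $a=k\times p$, which lies in $E_k\cap E_p$. Then
$M(k,a,p)a=0$, so $J$ maps $a\in E_p$ to $M(k,a,m')M(k',a',p)a$. By Lemma
\ref{invertible}, both factors are invertible if $a'\cdot p\neq0$. If $d=2$,
then \eqref{twod} gives
$$
c(k,m')=-N\frac{\one\times m'}{|m'|^2}+O(1),\qquad
c(k',p)=-\frac{(\one\times m')(\one\cdot m')}{2N^2}+O(N^{-3}).
$$
The block is $c(k,m')c(k',p)-c(k',m)c(k,p)$, which equals
$(\psi(m')-\psi(m))/(2N)+O(N^{-2})$. The claim follows.

Taking brackets of $J$ with the elements given by Lemma \ref{corner}, we
isolate this block and then multiply it on either side. Thus
$\Hom(E_p,E_q)\subset\gc$. The same argument, with $-q,-m',-m$ in place of
$p,m,m'$, gives $\Hom(E_{-q},E_{-p})\subset\gc$. By complex conjugation,
$\Hom(E_q,E_p)\subset\gc$. Using both admissible pairs, we find a set
$S\subset\sigma\cap\K$ of three indices such that $\sll(E_S)\subset\gc$.

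\textsl{Step 2: adding an index.} Call $p,r\in\sigma\cap\K$ \textsl{adjacent}
if they are not collinear and $k=r-p$ satisfies $k\in\K$, $|k|\neq|p|$ and
$|k|\ne|r|$. Suppose that $\sll(E_S)\subset\gc$ with $s=\#S\ge3$, and that
$r\notin S$ is adjacent to $p\in S$. Let $h\in\sll(E_S)$ be equal to $s-1$ on
$E_p$ and to $-1$ on the other summands of $E_S$. The components of an element
of $\gc$ in the eigenspaces of $[h,\cdot\,]$ belong to $\gc$. The component of
$T(k,a)$ for the eigenvalue $1-s$ is its block $E_p\to E_r$. The component of
$T(-k,a')$ for the eigenvalue $s-1$ is its block $E_r\to E_p$. By Lemma
\ref{invertible}, both blocks are invertible for suitable $a,a'$. Taking
brackets with $\sll(E_S)$, we obtain $\Hom(E_{p'},E_r)$ and $\Hom(E_r,E_{p'})$
for $p'\in S\setminus\{p\}$. Hence $\sll(E_{S\cup\{r\}})\subset\gc$.

\textsl{Step 3: conclusion.} By Lemma \ref{shrink}, an index of
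$\sigma\cap\K$ of length larger than $R_0$ is adjacent to a shorter one. For
$N$ large, the finitely many indices of length at most $R_0$ are all adjacent
to one suitably chosen index of $\sigma$. So the adjacency graph is connected,
and $\sll(E_\sigma)\subset\gc$.

The real operators in $\gc$ are those of $\g$. If $\sigma=-\sigma$, they
include $\sll(H_\sigma)$. Otherwise they include all traceless complex linear
maps of $H_\sigma\simeq E_\sigma$. This gives the last statement.
\end{proof}

\section{A shear flow that is unstable only in the larger box}\label{shear}

From now on $\Lambda\ne\z^d$.

\begin{lemma}\label{lattice}
There are $k_*\in\Lambda$ with $|k_*|>1$, a vector $a_*\in\R^d$ orthogonal to
$k_*$, and $p_*\in\z^d\setminus\Lambda$ with $|p_*|=1$ and $a_*\cdot p_*\ne0$,
such that $|p|\ge|k_*|$ for all $p\in\Lambda$ with $a_*\cdot p\ne0$.
\end{lemma}

\begin{proof}
After permuting the coordinates, $\Lambda=\z^{d-r}\times\Lambda'$, where
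$r\ge1$ and $\Lambda'\subset\z^r$ contains no unit vector. If $r\ge2$, let
$k_*$ be a shortest non-zero vector of $\Lambda'$. Let $a_*\in\R^r$ be non-zero
and orthogonal to $k_*$, and let $p_*$ be a coordinate vector with
$a_*\cdot p_*\ne0$. If $r=1$, take $a_*=p_*=(0,\dots,0,1)$ and
$k_*=(2,0,\dots,0)$.
\end{proof}

Set $v_*=a_*\cos(k_*\cdot x)$ and $V=H_{p_*+\Lambda}$. Then $v_*\in H_\Lambda$
and $B(v_*)=0$. The instability of such flows to long waves goes back to
Meshalkin and Sinai \cite{MeSi}, and the last part of the next proof uses the
identity of Howard \cite{How}.

\begin{proposition}\label{spectrum}
For $N$ large, the spectrum of $L(v_*)$ on $H_\Lambda$ is imaginary, while on
$V$ there is an eigenvalue with positive real part.
\end{proposition}

\begin{proof}
Let $c=(c_p)$ be a field and set $x_p=|p|^2\,c_p\cdot k_*$. By \eqref{triad},
for $q=p\pm k_*$,
$$
|q|^2\,k_*\cdot M(\pm k_*,a_*,p)c_p=(a_*\cdot p)\,\delta_p\,x_p,\qquad
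\delta_p=1-\frac{|k_*|^2}{|p|^2}.
$$
So the subspace $\{x=0\}$ is invariant. On it $L(v_*)$ is the projection of
$-v_*\cdot\nabla$, which is skew-adjoint. The quotient splits along the chains
$(p+\z k_*)\cap\K$ not collinear with $k_*$. On a chain the operator is
$-\frac\im2(a_*\cdot p)J\delta$, where $\delta$ is diagonal with entries
$\delta_p$ and $J$ is the adjacency matrix of the chain.

For a chain in $\Lambda$, either $a_*\cdot p=0$ or $\delta\ge0$. In the second
case $J\delta$ has the same eigenvalues as $\delta^{1/2}J\delta^{1/2}$, which
are real. This proves the first statement.

For the second, it suffices to show that on the chain $p_n=p_*+nk_*$ the real
matrix $J\delta$ has a non-real eigenvalue. Write $\delta_n=\delta_{p_n}$. We
have $\delta_0<0$, $\delta_n>0$ for $|n|\ge2$, and $\delta_n\to1$. Also
$\delta_{\pm1}\ne0$, because $|p_{\pm1}|^2-|k_*|^2$ is odd.

Suppose that the spectrum is real for arbitrarily large $N$. The matrix
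$J\delta$ is symmetric for the indefinite form $[x,x']=\langle\delta x,x'\rangle$.
It has an eigenvector with $[x,x]\le0$. Indeed, if it is diagonalisable, its
eigenspaces are orthogonal for the form and cannot all be positive. If it is
not, the eigenvector of a non-trivial Jordan block is isotropic. Normalise $x$
in $\ell^2$. The inequality $[x,x]\le0$ bounds $\sum_{|n|\le1}|x_n|^2$ from
below, uniformly in $N$. A weak limit as $N\to\infty$ is therefore a non-zero
$x\in\ell^2(\z)$ such that $J\delta x=2\lambda x$ for some $\lambda\in\R$.

Write $|p_n|^2=|k_*|^2((n+\vartheta)^2+\kappa^2)$ with $\kappa>0$. For
$s\in\R$, set $\omega(s)=\sum_nx_n\e^{\im(n+\vartheta)s}$,
$\psi=(\kappa^2-\partial_s^2)^{-1}\omega$ and $\phi=\cos s-\lambda$. The
eigenvalue equation becomes Rayleigh's equation
$$
\phi\,\omega=\psi\cos s,\qquad\omega\in L^2_{loc},\quad\psi\in C^1 .
$$
If $\lambda=0$, then $\omega=\psi$, so $\delta x=0$ and $x=0$. Let $\lambda\ne0$
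and $F=\psi/\phi$. Near a zero of $\phi$ we have $F=\omega/\cos s$, so
$F\in L^2_{loc}$ and $\psi$ vanishes at the zeros of $\phi$. The function
$w=\phi\psi'-\phi'\psi$ satisfies $w'=\kappa^2\phi\psi$. So it is $C^1$, and it
vanishes at the zeros of $\phi$. Away from them $w=\phi^2F'$, and
$$
(w\overline F)'=\phi^2\bigl(|F'|^2+\kappa^2|F|^2\bigr).
$$
If $\phi$ has no zero, then $w\overline F$ is periodic and $F=0$. Otherwise,
near a zero $s_0$ we have $|w\overline F|\le C|s-s_0||F|$, which tends to zero
along a sequence from either side, as $F\in L^2_{loc}$. Integrating between
consecutive zeros gives $F=0$ again. In all cases $x=0$, a contradiction.
\end{proof}

\section{The transverse Lyapunov exponent}\label{exponent}

Let $\Sp$ be the unit sphere of $V$ and $n=\dim V$. If
$\dot y=(L(v)-\ep A)y$ and $\theta=y/|y|$, then $(v,\theta)$ is a diffusion on
$H_\Lambda\times\Sp$, with generator $\gen=X_\ep+\frac\ep2\sum_j\partial_{q_j}^2$,
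where
\begin{gather*}
X_\ep=\bigl(B(v)-\ep Av,\ (L(v)-\ep A)\theta-\ell_\ep\theta\bigr),\\
\ell_\ep(v,\theta)=\langle(L(v)-\ep A)\theta,\theta\rangle=\tfrac{d}{dt}\log|y| .
\end{gather*}
By Lemma \ref{lift} and Proposition \ref{sl}, for every $\ep\ge0$ the fields
$X_\ep$ and $q_j$ generate a Lie algebra of full rank at each point. By
H\"ormander's theorem \cite{Hor}, for $\ep>0$ every invariant measure has a
smooth density. The following identity is a version of the one in \cite{BBP1}.

\begin{lemma}\label{fisher}
If $\pi$ is an invariant measure of $(v,\theta)$, with density $f$, then
$$
\frac\ep2\sum_j\int_{\{f>0\}}\frac{|\partial_{q_j}f|^2}{f}
=n\int\ell_\ep\,d\pi+\ep\tr\bigl(A|_{H_\Lambda\oplus V}\bigr).
$$
\end{lemma}

\begin{proof}
The right-hand side is $-\int f\Div X_\ep$. Let $\beta(0)=\beta'(0)=0$, with
$\beta''$ smooth, compactly supported in $(0,\infty)$, and
$0\le\beta''(s)\le1/s$. From $\gen^*f=0$ we get
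$$
\frac\ep2\,\beta''(f)\sum_j|\partial_{q_j}f|^2
=\gen^*\beta(f)-\bigl(f\beta'(f)-\beta(f)\bigr)\Div X_\ep .
$$
Integrate against a cut-off function $\chi(|v|^2/R)$. Since $B$ conserves the
energy, $\gen\chi$ is bounded uniformly in $R$ and tends to zero pointwise. As
$0\le\beta(f)\le Cf$, the first term on the right disappears when $R\to\infty$.
Now let $\beta''(s)$ increase to $1/s$. Then $f\beta'(f)-\beta(f)$ increases to
$f$, and $|\Div X_\ep|\le C(1+|v|)$ is $\pi$-integrable. The identity follows.
\end{proof}

Let $\Psi_t$ be the flow of $X_0$, which is complete. We denote by $\Leb$ the
product of the Lebesgue measure and the surface measure.

\begin{lemma}\label{regular}
Let $\pi$ be a $\Psi_t$-invariant probability measure on $H_\Lambda\times\Sp$.
Assume that the translation by $sq_j$ changes $\pi$ by at most $C|s|$ in total
variation. Then for each compact set there are $C',\alpha>0$ such that
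$\pi(\Gamma)\le C'\Leb(\Gamma)^\alpha$ for all its Borel subsets $\Gamma$.
\end{lemma}

\begin{proof}
It suffices to consider sets $\Gamma$ of small measure in a small neighbourhood
of a point $z_0$. Let $m$ be the dimension of $H_\Lambda\times\Sp$. The rank
condition implies (Krener's theorem, see \cite[Chapter 3]{Jur}) that there are
$Y_1,\dots,Y_m$ among $X_0$ and the $q_j$ such that, for
$$
G_s=\e^{s_mY_m}\circ\dots\circ\e^{s_1Y_1},
$$
the Jacobian determinant $J(s,z)$ of $s\mapsto G_s(z)$ is not identically zero
at $z=z_0$. It is analytic in $s$. So some directional derivative of $J$ in $s$,
of order $K\ge0$, is bounded away from zero for $(s,z)$ near $(0,z_0)$. Set
$\kappa=1/\max(K,1)$. By the one dimensional sublevel set estimate, for $z$ near
$z_0$ and small $r,\delta$,
$$
\bigl|\{s\in[0,r]^m:|J(s,z)|\le\delta\}\bigr|\le C\delta^{\kappa}.
$$
The rest of $[0,r]^m$ is covered by $C\delta^{-m}$ cubes of side $c\delta$, on
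each of which $s\mapsto G_s(z)$ is injective and $|J|\ge\delta/2$. Hence
$$
\bigl|\{s\in[0,r]^m:G_s(z)\in\Gamma\}\bigr|\le C\delta^{\kappa}+C\delta^{-m-1}\Leb(\Gamma).
$$
On the other hand, $\pi(\Gamma)\le Cr+\pi(G_s^{-1}\Gamma)$ for $s\in[0,r]^m$, and
$G_s^{-1}\Gamma$ stays near $z_0$. Averaging in $s$ gives
$$
\pi(\Gamma)\le Cr+Cr^{-m}\bigl(\delta^{\kappa}+\delta^{-m-1}\Leb(\Gamma)\bigr).
$$
Choose $\delta=\Leb(\Gamma)^{1/(m+2)}$ and $r=\delta^{\kappa/(m+1)}$. Null sets
are handled by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $\gamma_\ep$ be the infimum of $\int\ell_\ep\,d\pi$ over the invariant
measures of $(v,\theta)$. The time averages of the law of $(v_t,\theta_t)$ are
tight with bounded second moments, and their limit points are invariant. Hence
$\liminf t^{-1}\es\log|y_t|\ge\gamma_\ep$ for every initial condition. It remains
to show that $\gamma_\ep/\ep\to+\infty$.

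Suppose not. Then along a sequence $\ep\to0$ there are invariant measures
$\pi_\ep$ with $\int\ell_\ep\,d\pi_\ep\le C\ep$. Their first marginal is
$\mu_\ep$, whose second moment is bounded, so we can assume that
$\pi_\ep\to\pi$ weakly. Passing to the limit in the stationary equation shows
that $\pi$ is $\Psi_t$-invariant. By Lemma \ref{fisher} and the Cauchy-Schwarz
inequality, the densities satisfy $\|\partial_{q_j}f_\ep\|_{L^1}\le C$. So $\pi$
satisfies the hypothesis of Lemma \ref{regular}. Let $\alpha$ be the exponent
given by that lemma for $\{|v-v_*|\le1\}\times\Sp$.

Fix $\eta>0$ and set $O_t=\{v\in H_\Lambda:|v-v_*|\le\e^{-3\eta t}\}$. By Theorem
\ref{BL}, with $D=\dim H_\Lambda$,
\begin{equation}\label{lower}
\pi(O_t\times\Sp)\ge c\,\e^{-3\eta Dt}.
\end{equation}
Let $\Phi_s$ be the flow of $B$ on $H_\Lambda$. By Proposition \ref{spectrum},
there is a Euclidean norm on $H_\Lambda$ in which, near $v_*$, the distance from
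$v_*$ grows at rate at most $2\eta$. Hence, for $t$ large,
\begin{equation}\label{slow}
|\Phi_s(v)-v_*|\le C_\eta\e^{-\eta t},\qquad v\in O_t,\quad0\le s\le t.
\end{equation}

Let $M_s(v)$ be the propagator of $\dot y=L(\Phi_s(v))y$ on $V$. It has
determinant one. By Proposition \ref{spectrum}, there is $\lambda>0$ such that
$L(v_*)-\lambda$ has no imaginary eigenvalue on $V$, and has one with positive
real part. So there is a quadratic form $\mathfrak q$ on $V$, positive at some
point, with $D\mathfrak q(y)(L(v_*)-\lambda)y\ge|y|^2$. By \eqref{slow},
$\frac d{ds}\mathfrak q(y_s)\ge2\lambda\mathfrak q(y_s)$ on $[0,t]$ if $t$ is
large. Therefore $\|M_t(v)\|\ge c\,\e^{\lambda t}$ for $v\in O_t$.

Split $O_t\times\Sp$ into the set $\Gamma_-$ where
$|M_t(v)\theta|\le\e^{\lambda t/2}$ and its complement $\Gamma_+$. Each fibre of
$\Gamma_-$ lies in a slab of width $C\e^{-\lambda t/2}$, so
$\Leb(\Gamma_-)\le C\e^{-\lambda t/2}$. The Jacobian of $\Psi_t$ is
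$|M_t(v)\theta|^{-n}$, so $\Leb(\Psi_t\Gamma_+)\le C\e^{-\lambda t/2}$ as well.
Both $\Gamma_-$ and $\Psi_t\Gamma_+$ lie over $\{|v-v_*|\le1\}$. By invariance and
Lemma \ref{regular},
$$
\pi(O_t\times\Sp)=\pi(\Gamma_-)+\pi(\Psi_t\Gamma_+)\le C\e^{-\alpha\lambda t/2}.
$$
Since $\alpha$ and $\lambda$ do not depend on $\eta$, this contradicts
\eqref{lower} when $6\eta D<\alpha\lambda$ and $t\to\infty$.
\end{proof}

\section{The non-linear instability}\label{last}

In this section we prove Theorem \ref{nonlinear}, so $\ep$ is fixed and
$\gamma_\ep>0$. Decompose $H=H_\Lambda\oplus V\oplus W$ orthogonally, with
projections $P_V$ and $P_W$ on the last two summands, and write $u=v+y+w$. Then
\begin{equation}\label{split}
\begin{aligned}
\dot y&=(L(v)-\ep A)y+S(w)+P_Vb(y,y+2w),\\
\dot w&=(L(v)-\ep A)w+P_Wb(w,w)+P_Wb(y,y+2w),
\end{aligned}
\end{equation}
where $S(w)=P_Vb(w,w)$. The term $S(w)$ can be much larger than $y$ even close
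to $H_\Lambda$, so the first equation is not a perturbation of its linear part.

\subsection{A linear equation for a larger vector}
On the ring of real polynomials in $w$, consider the derivations
$$
D_0=\bigl(-\ep Aw+P_Wb(w,w)\bigr)\cdot\nabla,\qquad
D_\varphi=L(\varphi)w\cdot\nabla,\quad\varphi\in H_\Lambda .
$$
Let $I$ be the ideal generated by the components of $S$ and all their iterated
derivatives. It is stable under $D_0$ and the $D_\varphi$. By Hilbert's basis
theorem, it has finitely many generators $x=(x_1,\dots,x_m)$. So $S$, $D_0x$ and
$D_\varphi x$ are polynomial matrices applied to $x$, and the last matrix can be
chosen linear in $\varphi$. The last terms in \eqref{split} are matrices applied
to $y$, and these matrices vanish on $H_\Lambda$. Thus $Z=(y,x(w))$ solves
\begin{equation}\label{bigZ}
\dot Z=\A(u)Z
\end{equation}
for a polynomial matrix $\A$. For $v\in H_\Lambda$ we have
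$\A(v)=\A_0+\A_1(v)$, with $\A_1$ linear.

Let $\mm$ be the ideal of polynomials vanishing at $w=0$. Let $\X$ be the space
of linear functionals $\ell$ on $I$ that vanish on $\mm I$. We identify $\X$
with a subspace of $\R^m$ through $\ell\mapsto(\ell(x_1),\dots,\ell(x_m))$. The
derivations preserve $\mm I$. Hence $V\times\X$ is invariant under $\A_0$ and
$\A_1(\varphi)$, which act on it by
\begin{equation}\label{action}
\A_0(y,\ell)=\bigl(-\ep Ay+\ell(S),\ \ell\circ D_0\bigr),\qquad
\A_1(\varphi)(y,\ell)=\bigl(L(\varphi)y,\ \ell\circ D_\varphi\bigr).
\end{equation}

\begin{lemma}\label{subspace}
Every non-zero subspace of $V\times\X$ that is invariant under $\A_0$ and the
$\A_1(\varphi)$ contains a non-zero element of $V\times\{0\}$.
\end{lemma}

\begin{proof}
The Lie algebra generated by the $\A_1(\varphi)$ consists of the maps
$(y,\ell)\mapsto\bigl(Yy,\,\ell\circ(Yw\cdot\nabla)\bigr)$ with $Y\in\g$. If the
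subspace contains some $(y,\ell)$ with $y\ne0$, apply an element $Y$ that fixes
$y$ and vanishes on $W$, as given by Proposition \ref{sl}. The result is $(y,0)$.

Otherwise the subspace lies in $\{0\}\times\X$. By \eqref{action}, each of its
elements $\ell$ vanishes on the components of $S$ and on all their iterated
derivatives. These span $I$ modulo $\mm I$, so $\ell=0$. This case is therefore
impossible.
\end{proof}

\subsection{Growth along the symmetric flows}
Let $v_t$ solve \eqref{scaled} in $H_\Lambda$, and let $M_t$ be the propagator
of $\dot Z=\A(v_t)Z$ on $V\times\X$.

\begin{lemma}\label{positive}
Every invariant measure $\pi$ of the process $(v,\Theta)$, where $\Theta=Z/|Z|$
takes values in the unit sphere of $V\times\X$, satisfies
$\int\langle\A(v)\Theta,\Theta\rangle\,d\pi>0$.
\end{lemma}

\begin{proof}
For $v\in H_\Lambda$, let $\Sigma(v)$ be the set of $Z\in V\times\X$ such that
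$\limsup t^{-1}\log|M_tZ|\le0$ almost surely when $v_0=v$. It is a linear
subspace, and $\{(v,Z):Z\in\Sigma(v)\}$ is a Borel set. By Birkhoff's theorem
and the ergodic decomposition, it suffices to show that $\Sigma(v)=\{0\}$ for
all $v$.

First, $\Sigma(v)$ meets $V\times\{0\}$ only at the origin. Indeed, on this
space the equation is the one of Theorem \ref{linear}. The variables
$t^{-1}\log|y_t|$, $t\geq1$, are bounded in $L^2$. So their upper limit has
expectation at least $\gamma_\ep>0$, by Fatou's lemma.

Suppose that $0\ne Z\in\Sigma(v)$. Let $G$ be the connected Lie group whose
algebra is generated by $\A_0$ and the $\A_1(\varphi)$. The pair $(v_t,M_t)$ is a
diffusion on $H_\Lambda\times G$, and by Lemma \ref{lift} its vector fields
generate a Lie algebra of full rank. If $\gen$ is its generator, the measure
$U=\int_0^\infty\e^{-t}\,\mathrm{Law}(v_t,M_t)\,dt$ solves
$(1-\gen^*)U=\delta_{(v,\mathrm{Id})}$. By H\"ormander's theorem, $U$ has a smooth
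density away from the starting point. It has no atom, since $v_t$ has a density.

By the Markov property, $M_tZ\in\Sigma(v_t)$ almost surely, for each $t$. By
Fubini's theorem, there is $v'$ such that $MZ\in\Sigma(v')$ for $M$ in a set of
positive Haar measure. By analyticity, this holds for all $M\in G$. So
$\Sigma(v')$ contains the span of $GZ$, which is a non-zero invariant subspace.
By Lemma \ref{subspace}, $\Sigma(v')$ contains a non-zero element of
$V\times\{0\}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Since $y_0\ne0$, equation \eqref{bigZ} shows that $Z_t\ne0$ for all $t$. Set
$\Theta_t=Z_t/|Z_t|$. The pair $(u,\Theta)$ solves a closed system, which defines
a Feller process on the product of $H$ and the unit sphere of $V\times\R^m$.

Suppose that along some $t_j\to\infty$ the time averages of the law of $u$
converge to a measure carried by $H_\Lambda$. Along a subsequence, the time
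averages of the law of $(u,\Theta)$ converge to an invariant measure $\pi$, under
which $y=w=0$.

We check that $\Theta\in V\times\X$ under $\pi$. If $c\in\R^m$ is orthogonal to
$\X$, then $c\cdot x\in\mm I$. Hence $|c\cdot x(w)|\le h(w)|x(w)|$ for a continuous
function $h$ with $h(0)=0$. So the closed condition
$|\langle(0,c),\Theta\rangle|\le h(w)$ holds along the trajectory, and it passes to
$\pi$. Thus $\pi$ is one of the measures of Lemma \ref{positive}.

All moments of $u_t$ are bounded in time and $\A$ is a polynomial, so
$$
\lim_{j\to\infty}\frac{\es\log|Z_{t_j}|-\log|Z_0|}{t_j}
=\int\langle\A(u)\Theta,\Theta\rangle\,d\pi>0 .
$$
But $Z_t$ is a polynomial in $u_t$, so $\es\log|Z_t|\le\log\es|Z_t|$ is bounded
from above. This contradiction proves the theorem.
\end{proof}

\end{document}
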